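# A short proof of the principal trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principal trace formula of Carey, Levitina, Potapov and Sukochev computes $\operatorname{tr}(e^{-tDD^*}-e^{-tD^*D})$ for $D=d/dx+A(x)$ without any Fredholm assumption. We give a short, self-contained proof, based on one estimate obtained from the resolvent identity and Hölder's inequality. The proof does not assume the trace class case of the formula. It uses no double operator integrals, spectral shift functions or pseudodifferential calculus. It also shows that two of the four original hypotheses can be dropped, including the one on iterated commutators.

## 1. Introduction

Let $A_-$ be a self-adjoint operator in a separable Hilbert space $\mathcal H$, and let $p\ge0$ be an integer. Write $\|\cdot\|_q$ for the Schatten norms and $\|\cdot\|_\infty=\|\cdot\|$ for the operator norm. Let $B':\mathbb R\to\mathcal B(\mathcal H)$ be Bochner measurable with self-adjoint values, and assume
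$$
\int_{\mathbb R}\Big(\|B'(x)\|+\|B'(x)(A_-+i)^{-p-1}\|_1\Big)\,dx<\infty. \tag{H}
$$
Put
$$
B(x)=\int_{-\infty}^xB'(y)\,dy,\qquad B_+=B(+\infty),\qquad A_+=A_-+B_+,\qquad A_s=A_-+sB_+.
$$
In $L^2(\mathbb R;\mathcal H)$, with $\partial=d/dx$, let
$$
D=\partial+A_-+B(x)\quad\text{on}\quad \mathcal D=W^{1,2}(\mathbb R;\mathcal H)\cap L^2(\mathbb R;\operatorname{dom}A_-),
$$
and set $H_1=D^*D$ and $H_2=DD^*$.

**Theorem.** *Assume* (H) *and let $t>0$. Then $e^{-tH_2}-e^{-tH_1}$ and $e^{-tA_s^2}B_+$ $(0\le s\le1)$ are trace class, the trace of the latter is continuous in $s$, and*
$$
\operatorname{tr}\big(e^{-tH_2}-e^{-tH_1}\big)=-\Big(\frac t\pi\Big)^{1/2}\int_0^1\operatorname{tr}\big(e^{-tA_s^2}(A_+-A_-)\big)\,ds. \tag{1}
$$

### Previous results

The resolvent form of (1) is due to Callias [3] when $\dim\mathcal H<\infty$ and to Pushnitski [11] for trace class $B'$. Gesztesy, Latushkin, Makarov, Sukochev and Tomilov [9] extended it to relatively trace class $B'$.

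For general $p$, formula (1) is the main theorem of Carey, Levitina, Potapov and Sukochev [6, Theorem 6.4]; see also the monograph [5]. Put $H_0=-\partial^2+A_-^2$ and $\ell=\lceil p/2\rceil$. Parts (i) and (ii) of their Hypothesis 5.1 say that (H) holds and that $B'$ is bounded and norm continuous. They also assume:

- (iii) $B'(H_0+1)^{-\ell-1}$ is trace class on $L^2(\mathbb R;\mathcal H)$;
- (iv) the iterated commutators of $B$ and of $B'$ with $(H_0+1)^{1/2}$ are bounded up to order $2\ell-1$.

Their proof truncates $B$ and quotes the trace class case. It then removes the truncation using commutator estimates and convergence theorems for double operator integrals.

There are two other approaches.

- Carey, Grosse and Kaad [4] prove a resolvent version for $B(x)=h(x)B_+$, where $h'\in C_c^\infty$ and $B_+$ has bounded commutators of all orders with $|A_-|$. They use an invariance theorem for the homological index, and compute an adiabatic limit in the Connes–Moscovici pseudodifferential calculus.
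- Fürst and Kevo [8] (see also [7]) give a heat kernel proof that is independent of Pushnitski's theorem. They allow unbounded perturbations, but assume regularity on the Hilbert scale of $A_-$. Their proof takes about sixty pages. It uses estimates on that scale, partitions, mollification, spectral truncation and the construction of integral kernels.

### What is new

The proof below is complete in five short lemmas and uses only the textbook facts listed in Section 2. It proves [6, Theorem 6.4] for every $p\ge0$. It needs neither (iii) nor (iv), and $B'$ need not be bounded or continuous. We do not treat the unbounded perturbations of [8].

The plan is to write the left side of (1) as the integral of a density that depends continuously on the path $B$. The integral does not change when $B$ is replaced by its chord on $[-n,n]$. As $n\to\infty$ the chord becomes locally constant, and for a constant path the density is explicit.

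Combining invariance with an adiabatic limit is the strategy of [1, 4], and the invariance principle goes back to Gesztesy and Simon [10]. The simplification comes from Lemma 2. There we apply a resolvent expansion, like the one used on $\mathcal H$ in [6, §2], to the first order operator on $L^2(\mathbb R;\mathcal H^2)$ *followed by evaluation at a point*. The perturbation of this operator is bounded and never has to be commuted past $A_-$. The resulting bound is uniform in the path, so the adiabatic limit needs only strong convergence.

## 2. Preliminaries

Inner products are linear in the second variable. Besides the spectral theorem, we use the following standard facts [12, 13].

- Hölder's inequality $\|XY\|_r\le\|X\|_{q_1}\|Y\|_{q_2}$ holds when $1/r=1/q_1+1/q_2$, for all exponents in $(0,\infty]$.
- If $X,Y$ are bounded and both $XY$ and $YX$ are trace class, their traces agree.
- If orthogonal projections $P_m$ tend strongly to $1$ and $\|X\|_q<\infty$ with $1\le q<\infty$, then $P_mX$ and $XP_m$ tend to $X$ in $\|\cdot\|_q$.
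- Weak operator integrals satisfy $\|\int F\|_q\le\int\|F\|_q$ for $1\le q\le\infty$. If $\int\|F\|_1<\infty$, then $\operatorname{tr}\int F=\int\operatorname{tr}F$.
- If self-adjoint operators $Q_n,Q$ have a common domain on which $Q_nf\to Qf$, then $\varphi(Q_n)\to\varphi(Q)$ strongly for every bounded continuous $\varphi$.

### Two norms

Let $L=(1+A_-^2)^{1/2}$, $N=2p+2$ and $P_m=1_{[-m,m]}(A_-)$. For $C\in\mathcal B(\mathcal H)$ put
$$
c_k=\|CL^{-k/2}\|_{N/k}\quad(0\le k\le N),\qquad \|C\|_*=\max(c_0,c_N),\qquad \rho(C)=\max_{1\le k\le N}c_k .
$$
Since $(A_-+i)L^{-1}$ is unitary, (H) says that $M:=\int\|B'(x)\|_*\,dx$ is finite.

**Lemma 1.** *If $\|C\|_*<\infty$, then $\rho(C)\le\|C\|_*$. Moreover, $P_mCP_m$ is trace class and $\rho(C-P_mCP_m)\to0$.*

*Proof.* First let $C$ have finite rank. For $0<k<N$, Hölder's inequality gives
$$
c_k^2=\big\|CL^{-(k-1)/2}\,(CL^{-(k+1)/2})^*\big\|_{N/(2k)}\le c_{k-1}c_{k+1}.
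$$
So $2c_k\le c_{k-1}+c_{k+1}$, and the maximum of $c_k$ is attained at $k=0$ or $k=N$. For general $C$, apply this to $FC$ and take the supremum over finite rank orthogonal projections $F$.

Next, $CP_m=CL^{-N/2}\cdot L^{N/2}P_m$ is trace class. Finally, for $k\ge 1$ the operators $P_mCP_mL^{-k/2}=P_m(CL^{-k/2})P_m$ tend to $CL^{-k/2}$ in $\|\cdot\|_{N/k}$. ∎

### Paths and operators

Let $\mathcal P$ be the set of self-adjoint-valued functions $B$ that are indefinite Bochner integrals in $\mathcal B(\mathcal H)$ and satisfy
$$
\sup_x\|B(x)\|_*\le M,\qquad \int_{\mathbb R}\|B'(x)\|_*\,dx\le M .
$$
This set is convex and translation invariant. It contains the path of the theorem and the constant paths $sB_+$, $0\le s\le1$.

Until Section 6, $B$ is an arbitrary element of $\mathcal P$, and $C$ is a self-adjoint operator with $\|C\|_*<\infty$. We fix $t>0$. **The letter $K$ denotes constants depending only on $M$, $p$ and $t$.**

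The Fourier transform and the spectral theorem turn $D_0=\partial+A_-$ into multiplication by $i\eta+\lambda$. Hence $D_0$ is closed on $\mathcal D$, its adjoint is $-\partial+A_-$ on $\mathcal D$, and
$$
\|D_0f\|^2=\|D_0^*f\|^2=\|f'\|^2+\|A_-f\|^2. \tag{2}
$$
The operator $D=D_0+B$ is a bounded perturbation of $D_0$. In $L^2(\mathbb R;\mathcal H^2)$ put
$$
Q=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}=Q_0+V,\qquad V(x)=\sigma B(x),\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Here operators on $\mathcal H$ act diagonally on $\mathcal H^2$, which at most doubles their Schatten norms. The operator $Q$ is self-adjoint on $\mathcal D\oplus\mathcal D$, and $Q^2=H_1\oplus H_2$. Write $R=(Q+i)^{-1}$ and $R_0=(Q_0+i)^{-1}$.

Let $\gamma_xf=f(x)$ denote evaluation of a continuous function. For $f\in\operatorname{dom}Q$, the fundamental theorem of calculus and (2) give
$$
\|f(x)\|^2\le2\|f\|\,\|f'\|\le2\|f\|\big(\|Qf\|+M\|f\|\big).
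$$
By the spectral theorem it follows that
$$
\|\gamma_xR\|\le K,\qquad \|\gamma_xQ^ae^{-uQ^2}\|\le Ku^{-3/4}\quad(a\in\{0,1\},\ 0<u\le t). \tag{3}
$$

## 3. The estimate

**Lemma 2.** *For all $x\in\mathbb R$ we have $\|C\gamma_xR^{N+1}\|_1\le K\rho(C)$.*

*Proof.* We have $R_0=(Q_0-i)(-\partial^2+L^2)^{-1}$, and the second factor is convolution with $\frac12L^{-1}e^{-|y|L}$. So $S=L^{1/2}R_0$ is convolution with
$$
g(y)=\tfrac12L^{-1/2}\begin{pmatrix}-i&A_-+L\operatorname{sgn}y\\ A_--L\operatorname{sgn}y&-i\end{pmatrix}e^{-|y|L}.
$$
This kernel is integrable in norm, because
$$
\|g(y)\|\le\tfrac32\sup_{\lambda\ge1}\lambda^{1/2}e^{-|y|\lambda}\le\tfrac32|y|^{-1/2}e^{-|y|/2}.
$$

For a bounded operator $T$ on $L^2(\mathbb R;\mathcal H^2)$ whose range consists of bounded continuous functions, put
$$
[T]_q=\sup_x\|\gamma_xT\|_q .
$$
The operator $R$ is of this kind. If $T$ is, then so are $VT$ and $ST$. Since $\gamma_xST=\int g(x-y)\gamma_yT\,dy$,
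$$
[ST]_q\le K[T]_q\qquad(1\le q\le\infty). \tag{4}
$$

We prove by induction on $j$, for all $C$ at once, that
$$
[CR^{j+1}]_{N/j}\le K\rho(C)\qquad(1\le j\le N). \tag{5}
$$
Iterating $R=R_0-R_0VR$ gives $R^j=R_0^j-\sum_{k=1}^jR_0^kVR^{j-k+1}$. Also $R_0^k=L^{-k/2}S^k$, because $L^{-1/2}$ commutes with $R_0$. Therefore
$$
CR^{j+1}=CL^{-j/2}S^jR-\sum_{k=1}^jCL^{-k/2}S^k\,(VR^{j-k+1})\,R .
$$
Hölder's inequality, (4) and $\|R\|\le1$ now give
$$
[CR^{j+1}]_{N/j}\le K\rho(C)\Big([R]_\infty+\sum_{l=0}^{j-1}[VR^{l+1}]_{N/l}\Big).
$$
The terms $[R]_\infty$ and $[VR]_\infty$ are at most $K$ by (3), which settles $j=1$. For $1\le l<j$ we have $\gamma_xVR^{l+1}=\sigma B(x)\gamma_xR^{l+1}$. The induction hypothesis with $C=B(x)$ and Lemma 1 bound its $N/l$-norm by $KM$, uniformly in $x$. This proves (5), and the case $j=N$ is the lemma. ∎

We use the lemma in the following form. Let $B,\widetilde B\in\mathcal P$ have operators $Q,\widetilde Q$, let $a,b\in\{0,1\}$, and let $0<u<t$. Then
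$$
\Big\|\big(\gamma_x\widetilde Q^ae^{-(t-u)\widetilde Q^2}\big)^*\,\sigma C\,\gamma_xQ^be^{-uQ^2}\Big\|_1\le K\rho(C)\big(u^{-3/4}+(t-u)^{-3/4}\big). \tag{6}
$$
Indeed, if $u\ge t/2$, then $\|(Q+i)^{N+1}Q^be^{-uQ^2}\|\le K$. Lemma 2 gives $\|C\gamma_xQ^be^{-uQ^2}\|_1\le K\rho(C)$, and (3) bounds the other factor. If $u<t/2$, take adjoints and exchange the roles of the two factors.

The right side of (6) is integrable over $0<u<t$.

## 4. The trace density

Define
$$
\Phi(B,C)=2\int_0^t\operatorname{tr}\Big(\big(\gamma_0e^{-(t-u)H_2}\big)^*\,C\,\gamma_0e^{-uH_1}\Big)\,du . \tag{7}
$$
The operator under the trace is the lower left block of the operator in (6), with $\widetilde B=B$ and $a=b=x=0$. So $\Phi$ is well defined and real-linear in $C$, and
$$
|\Phi(B,C)|\le K\rho(C)\le K\|C\|_* . \tag{8}
$$

**Lemma 3.** *The operator $e^{-tH_1}-e^{-tH_2}$ is trace class, and*
$$
I(B):=\operatorname{tr}\big(e^{-tH_1}-e^{-tH_2}\big)=\int_{\mathbb R}\Phi\big(B(x+\cdot),B'(x)\big)\,dx .
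$$

*Proof.* For $f\in\mathcal D$, equation (2) and integration by parts give
$$
\|D^*f\|^2-\|Df\|^2=-4\operatorname{Re}\langle f',Bf\rangle=2\int\langle f(x),B'(x)f(x)\rangle\,dx .
$$
Now let $f,h\in L^2(\mathbb R;\mathcal H)$ and $0<u<t$. The vectors $f_u=e^{-(t-u)H_2}f$ and $h_u=e^{-uH_1}h$ lie in $\mathcal D$. By polarization,
$$
\frac d{du}\langle f_u,h_u\rangle=\langle D^*f_u,D^*h_u\rangle-\langle Df_u,Dh_u\rangle=2\int\langle f_u(x),B'(x)h_u(x)\rangle\,dx .
$$
Integrating in $u$, we obtain the weak integral
$$
e^{-tH_1}-e^{-tH_2}=2\int_0^t\!\int_{\mathbb R}\big(\gamma_xe^{-(t-u)H_2}\big)^*B'(x)\,\gamma_xe^{-uH_1}\,dx\,du .
$$
By (6), the trace norm of the integrand is integrable, so we may take the trace under the integral. Conjugating the integrand by translation through $x$ replaces $\gamma_x$ by $\gamma_0$, and $H_1,H_2$ by the operators of the path $B(x+\cdot)$. ∎

**Lemma 4.**

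(a) *If $B_n,B\in\mathcal P$ and $B_n(x)\to B(x)$ strongly for each $x$, then $\Phi(B_n,C)\to\Phi(B,C)$.*

(b) *If $B$ is constant and $A=A_-+B$, then $e^{-tA^2}C$ is trace class and*
$$
\Phi(B,C)=(t/\pi)^{1/2}\operatorname{tr}\big(e^{-tA^2}C\big).
$$

*Proof.* (a) The bound (8) is uniform on $\mathcal P$. By Lemma 1 we may therefore assume that $C$ is trace class, say $C=\sum_k\lambda_k\langle e_k,\cdot\rangle e_k$ with $(e_k)$ orthonormal and $\sum|\lambda_k|<\infty$. The trace in (7) is then
$$
\sum_k\lambda_k\big\langle(\gamma_0e^{-uH_1})^*e_k,\ (\gamma_0e^{-(t-u)H_2})^*e_k\big\rangle. \tag{9}
$$
Let $Q_n=Q_0+V_n$ correspond to $B_n$, for $n\ge1$. By dominated convergence $V_n\to V$ strongly, so $\varphi(Q_n)\to\varphi(Q)$ strongly for bounded continuous $\varphi$. On $\operatorname{dom}Q$ we have $\gamma_0=\gamma_0R_0(Q_n+i-V_n)$. Hence, for each $u>0$,
$$
\big(\gamma_0e^{-uQ_n^2}\big)^*=\Big((Q_n-i)e^{-uQ_n^2}-e^{-uQ_n^2}V_n\Big)(\gamma_0R_0)^*\longrightarrow\big(\gamma_0e^{-uQ^2}\big)^*
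$$
strongly. Thus each term of (9) converges. By (3), dominated convergence applies to both the sum over $k$ and the integral over $u$.

(b) Here $H_1=H_2=-\partial^2+A^2$. So $e^{-uH_j}$ is convolution with $k_u(y)e^{-uA^2}$, where $k_u(y)=(4\pi u)^{-1/2}e^{-y^2/4u}$. Since $\int k_uk_{t-u}\,dy=k_t(0)$,
$$
C\gamma_0e^{-uH_1}\big(\gamma_0e^{-(t-u)H_2}\big)^*=(4\pi t)^{-1/2}Ce^{-tA^2}.
$$
Taking $u=t/2$ and using Lemma 2 shows that $Ce^{-tA^2}$ and its adjoint are trace class. By cyclicity, the trace in (7) equals $(4\pi t)^{-1/2}\operatorname{tr}(e^{-tA^2}C)$ for every $u$. Multiply by $2t$. ∎

## 5. Invariance

**Lemma 5.** *If $B,\widetilde B\in\mathcal P$ agree outside a bounded interval, then $I(B)=I(\widetilde B)$.*

*Proof.* We first show that the difference is of second order in $\widetilde B-B$. Put
$$
W=\widetilde Q-Q=\sigma(\widetilde B-B),\qquad w=\int\|\widetilde B(x)-B(x)\|_*\,dx<\infty .
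$$
For $0<u<t$ let $E=e^{-uQ^2}$ and $\widetilde E=e^{-(t-u)\widetilde Q^2}$. For all $f,h$,
$$
\frac d{du}\langle\widetilde Ef,Eh\rangle
=\langle\widetilde Q\widetilde Ef,\widetilde QEh\rangle-\langle Q\widetilde Ef,QEh\rangle
=\langle\widetilde Q\widetilde Ef,WEh\rangle+\langle W\widetilde Ef,QEh\rangle .
$$
So, with $T=\widetilde EWE$ and $U=\widetilde EWQE$,
$$
e^{-tQ^2}-e^{-t\widetilde Q^2}=\int_0^t(\widetilde QT+U)\,du. \tag{10}
$$
Each of $T$, $\widetilde QT$ and $U$ is an integral over $x$ of operators as in (6), with $C=\widetilde B(x)-B(x)$. Their trace norms are therefore at most $Kw\,(u^{-3/4}+(t-u)^{-3/4})$. In particular, $QT=\widetilde QT-WT$ is trace class.

Let $\Gamma=\operatorname{diag}(1,-1)$. It anticommutes with $Q$ and commutes with $\Pi_m=1_{[0,m]}(Q^2)$. Hence
$$
\operatorname{tr}(\Gamma U\Pi_m)=\operatorname{tr}(\Gamma T\cdot Q\Pi_m)=\operatorname{tr}(Q\Pi_m\Gamma T)=-\operatorname{tr}(\Gamma\Pi_mQT).
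$$
Letting $m\to\infty$ gives $\operatorname{tr}(\Gamma U)=-\operatorname{tr}(\Gamma QT)$, and so
$$
\operatorname{tr}\big(\Gamma(\widetilde QT+U)\big)=\operatorname{tr}(\Gamma WT).
$$
Multiply (10) by $\Gamma$ and take traces. The left side becomes $I(B)-I(\widetilde B)$, so
$$
|I(B)-I(\widetilde B)|\le\|W\|\int_0^t\|T\|_1\,du\le K\|W\|\,w .
$$

Now divide the segment from $B$ to $\widetilde B$, which lies in $\mathcal P$, into $n$ equal steps. For each step, both $\|W\|$ and $w$ are divided by $n$. Summing over the steps gives $|I(B)-I(\widetilde B)|\le K\|W\|w/n$. Let $n\to\infty$. ∎

## 6. Proof of the theorem

Let $B$ be the path of the theorem. The trace class and continuity assertions follow from Lemmas 3 and 4. It remains to prove (1).

Let $B_n$ be the continuous path that equals $B$ for $|x|\ge n$ and is affine on $[-n,n]$. Its slope there is $C_n/(2n)$, where $C_n=B(n)-B(-n)$. The triangle inequality gives $B_n\in\mathcal P$ and
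$$
\|C_n-B_+\|_*\le\varepsilon_n:=\int_{|x|>n}\|B'(x)\|_*\,dx\longrightarrow0 .
$$
Put $B_{n,s}(y)=B_n((2s-1)n+y)$. Apply Lemmas 5 and 3, and substitute $x=(2s-1)n$ on $[-n,n]$:
$$
I(B)=I(B_n)=\int_0^1\Phi(B_{n,s},C_n)\,ds+\int_{|x|>n}\Phi\big(B_n(x+\cdot),B'(x)\big)\,dx .
$$
By (8),
$$
\Big|I(B)-\int_0^1\Phi(B_{n,s},B_+)\,ds\Big|\le K\varepsilon_n .
$$
Fix $0<s<1$ and $y\in\mathbb R$. For all large $n$,
$$
B_{n,s}(y)=B(-n)+\Big(s+\frac y{2n}\Big)C_n ,
$$
and this tends to $sB_+$ in norm. By Lemma 4(a), $\Phi(B_{n,s},B_+)\to\Phi(sB_+,B_+)$, and by (8) the convergence is bounded. Lemma 4(b) now gives
$$
I(B)=\int_0^1\Phi(sB_+,B_+)\,ds=\Big(\frac t\pi\Big)^{1/2}\int_0^1\operatorname{tr}\big(e^{-tA_s^2}B_+\big)\,ds .
$$
This is (1). ∎

## 7. Two consequences

Nothing in this section is used above.

**Rough potentials.** Let $A_-$ be the free Dirac operator on $\mathbb R^d$, with or without mass. Let $B(x)=\theta(x)B_+$, where $\theta$ is real and absolutely continuous, $\theta'\in L^1$, $\theta(-\infty)=0$ and $\theta(+\infty)=1$. Let $B_+$ be multiplication by a bounded Hermitian matrix function whose $L^2$ norms over the unit lattice cubes are summable.

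The Birman–Solomyak criterion [13, Theorem 4.5] shows that $B_+(1-\Delta)^{-(d+1)/2}$ is trace class. So (H) holds with $p=d$, and (1) follows. In [6, Theorem 8.4] the potential must also lie in $W^{4d,\infty}$. Here it may be, for example, the indicator function of a ball.

**The Witten index.** Let $G_m=P_mB_+P_m$, and let $\xi_m\in L^1(\mathbb R)$ be Krein's spectral shift function of the pair $(A_-+G_m,A_-)$. Suppose that $\xi_m\to\xi$ in $L^1(\mathbb R;(1+|\nu|)^{-r}d\nu)$ for some $r$. This is how the spectral shift function of $(A_+,A_-)$ is normalized in [6, Theorem 7.1].

The spectral averaging formula for trace class perturbations [2] states that
$$
\int_0^1\operatorname{tr}\big(e^{-t(A_-+sG_m)^2}G_m\big)\,ds=\int_{\mathbb R}e^{-t\nu^2}\xi_m(\nu)\,d\nu .
$$
By Lemma 1, (8) and Lemma 4(a), $\Phi(sG_m,G_m)\to\Phi(sB_+,B_+)$ boundedly. Lemma 4(b) and the theorem therefore give
$$
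\operatorname{tr}\big(e^{-tH_1}-e^{-tH_2}\big)=\Big(\frac t\pi\Big)^{1/2}\int_{\mathbb R}e^{-t\nu^2}\xi(\nu)\,d\nu .
$$
The normalized Gaussian is an even approximate identity as $t\to\infty$. So if $0$ is a right and a left Lebesgue point of $\xi$, with values $\xi(0_\pm)$, the right side tends to $\frac12\big(\xi(0_+)+\xi(0_-)\big)$. This recovers the formula for the semigroup regularized Witten index of $D$ in [6, Theorem 7.9].
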